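\documentclass[peerreview,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{Tensorization of the correlation loss under cardinality constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantized maximal correlation is the largest correlation between an $M$-level function of $X$ and an $N$-level function of $Y$. It does not tensorize. We prove that its gap to the unconstrained maximal correlation does, up to a factor: for every source, the gap for $n$ i.i.d.\ copies lies between $c/(MN)^2$ times the single-letter gap and the single-letter gap itself, where $c>0$ is universal. The factor improves to $c/M^2$ under one-sided quantization, and to order $1/\max\{M,N\}^2$ when the maximal correlation is bounded away from one. All three orders are optimal for $M,N\geq3$. For a fixed number of levels this determines the gap up to a constant, whereas the recent bound of Drach, Berg, Ordentlich and Shayevitz can be trivial, or loose by an unbounded factor. We also show that one minus the quantized maximal correlation tensorizes up to a universal constant, for any number of levels. Consequently, the Cheeger constant of a lazy reversible Markov chain is preserved up to a universal constant under tensor powers.
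\end{abstract}

\section{Introduction}
Let $(X^n,Y^n)$ consist of $n$ independent copies of a pair $(X,Y)\sim P_{XY}$. Suppose that one party reduces $X^n$ to $M$ levels and another reduces $Y^n$ to $N$ levels. The largest correlation their outputs can have is the \textit{quantized maximal correlation} $\rho_{M,N}(X^n;Y^n)$ of~\cite{DBOS}. With no constraint on the number of levels we obtain the Hirschfeld--Gebelein--R\'enyi maximal correlation $\rho_m$, which satisfies $\rho_m(X^n;Y^n)=\rho_m(X;Y)$~\cite{Wit}. Witsenhausen used this identity to show that Boolean functions with means $p$ and $q$ obey
\begin{align}
\Pr(f(X^n)\neq g(Y^n))\geq 2\sqrt{p(1-p)q(1-q)}\,(1-\rho_m(X;Y)).\label{eq:wit}
\end{align}
The quantity that really governs this problem is the binary maximal correlation $\rho_b=\rho_{2,2}$, but Bradley~\cite{Bradley} showed that it can increase under products. It is therefore natural to ask how much of the loss due to quantization,
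\begin{align}
\Gamma_{M,N}(X;Y)\triangleq\rho_m(X;Y)-\rho_{M,N}(X;Y),
\end{align}
can be recovered by processing many samples jointly.

Drach, Berg, Ordentlich and Shayevitz~\cite{DBOS} gave dimension-free bounds for this problem. Let $1=\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of $P_{XY}$, let $f_2,g_2$ be the singular functions of $\sigma_2=\rho_m(X;Y)$, and let $\sigma_*=\max\{\sigma_3,\sigma_2^2\}$. For product distributions, their main theorem~\cite[Theorem 2 and Corollary 1]{DBOS} reads
\begin{align}
\rho_{M,N}(X^n;Y^n)\leq\max_{\substack{x^2\leq1-D_M^n(f_2(X))\\ y^2\leq1-D_N^n(g_2(Y))}}\Big\{\sigma_2xy+\sigma_*\sqrt{(1-x^2)(1-y^2)}\Big\},\label{eq:dbos}
\end{align}
where $D_M^n(U)$ is the least mean squared error (MSE) of an $M$-level quantizer for a unit-norm linear combination of $n$ copies of $U$. The right-hand side is at least $\sigma_*$. Hence~\eqref{eq:dbos} is trivial when $\sigma_2=\sigma_3$, and it never certifies a gap larger than $1-\rho_m$, although the true gap can be of order $\sqrt{1-\rho_m}$. Moreover, $D_M^n$ is itself an $n$-letter quantity, and the lower bounds on it in~\cite{DBOS} all vanish for a discrete $U$ of entropy at most $\log M$.

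In this work we determine the gap up to a factor that depends only on the number of levels. Our main result (Theorem~\ref{thm:main}) implies that for every source and every $n$,
\begin{align}
\frac{c}{M^2N^2}\,\Gamma_{M,N}(X;Y)\leq\Gamma_{M,N}(X^n;Y^n)\leq\Gamma_{M,N}(X;Y),\label{eq:intro}
\end{align}
with a universal $c>0$ and no spectral assumption. For fixed $M$ and $N$, no lower bound on the gap can improve on~\eqref{eq:intro} by more than a constant, for any source. The order $(MN)^{-2}$ is also optimal. It may be surprising that the two cardinalities multiply. The reason is that at very high correlation the parties can act as the two stages of a single quantizer. When the correlation is bounded away from one this is impossible, and the optimal order becomes $\max\{M,N\}^{-2}$. We have not optimized $c$, so for a particular source~\eqref{eq:dbos} may still give the better numerical value.

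The proof has two parts. The first is a martingale argument showing that $1-\rho_{M,N}$ tensorizes up to a universal constant. This is a counterpart, for correlated pairs, of the theorem of Bobkov and Houdr\'e~\cite{BH} on isoperimetric constants of product measures. Related results are known for Cartesian products of Markov chains~\cite{CT,HT}, where only one coordinate moves at a time. The second part shows that if a quantized function is close to a sum of functions of single coordinates, then the summands are close to quantized functions. For Boolean functions, approximate linearity is the subject of the Friedgut--Kalai--Naor theorem~\cite{FKN} and its extensions to general independent summands~\cite{JOW,RS}. We need a version for any number of levels, with an error measured jointly across the two parties. The use of Ess\'een's concentration inequality to control quantization error is taken from~\cite{DBOS}.

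Section~\ref{sec:prelim} sets up notation and tools. Section~\ref{sec:main} states the main theorem and derives it from the two parts above, and Section~\ref{sec:ex} compares it with~\eqref{eq:dbos} on two sources. The two parts are proved in Sections~\ref{sec:mart} and~\ref{sec:round}. Section~\ref{sec:tight} shows that the dependence on the number of levels is optimal, and Section~\ref{sec:apps} gives applications to disagreement probabilities and isoperimetry.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}
The letters $c$ and $C$ denote positive universal constants, whose values may change between occurrences. We write $X_{-i}$ for $X^n$ without its $i$th coordinate, and $X_I$ for $(X_i)_{i\in I}$. A function is \textit{$M$-level} if it takes at most $M$ real values. For $M=\infty$ we only require square integrability. For a real random variable $U$, let $D_M(U)$ be the infimum of $\E(U-q(U))^2$ over $M$-level functions $q$.

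\begin{definition}[\cite{DBOS}]
For $2\leq M,N\leq\infty$ and nondegenerate $X,Y$, the quantized maximal correlation $\rho_{M,N}(X;Y)$ is the supremum of $\E[f(X)g(Y)]$ over $M$-level $f$ and $N$-level $g$ with zero mean and unit variance.
\end{definition}

It suffices to prove our inequalities for finite alphabets. Indeed, a finite partition of $\mathcal{X}^n$ can be approximated in probability by one whose cells are finite unions of rectangles. So if $X$ and $Y$ are replaced by increasingly fine finite quantizations, then $\rho_{M,N}(X^n;Y^n)$ increases to its original value for all $n$ and all $M,N\leq\infty$. \textit{All alphabets in the proofs are therefore finite.}

\subsection{Three quadratic forms}
Write $\rho=\rho_m(X;Y)$. For functions $u=u(X)$ and $v=v(Y)$, or functions of $X^n$ and $Y^n$, define
\begin{align}
\cV(u,v)\triangleq\tfrac12(\Var\,u+\Var\,v),\qquad \cE(u,v)\triangleq\tfrac12\Var(u-v),\qquad \cG(u,v)\triangleq\rho\,\cV(u,v)-\Cov(u,v).
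\end{align}
These are positive semidefinite quadratic forms in the pair $(u,v)$. Since $\Cov(u,v)\leq\rho_{M,N}\cV(u,v)$ for $M$-level $u$ and $N$-level $v$, we have
\begin{align}
\Gamma_{M,N}=\inf\frac{\cG(u,v)}{\cV(u,v)},\qquad 1-\rho_{M,N}=\inf\frac{\cE(u,v)}{\cV(u,v)},\label{eq:var}
\end{align}
where the infima are over such pairs with $\cV(u,v)>0$.

\begin{lemma}\label{lem:forms}
Every pair satisfies $(1-\rho)\cV\leq\cE\leq2\cV$ and $\cG\leq2\rho\,\cE$. A pair with $\Cov(u,v)\leq\rho^2\cV(u,v)$ also satisfies $\cG\geq\frac{\rho}{2}\cE$ and $\cG\geq\rho(1-\rho)\cV$.
\end{lemma}
\begin{proof}
Write $\Cov(u,v)=t\cV$ with $|t|\leq\rho$. Then $\cE=(1-t)\cV$ and $\cG=(\rho-t)\cV$. We have $\rho-t\leq\frac{2\rho}{1+\rho}(1-t)$ for $t\geq-\rho$, and $\rho-t\geq\frac{\rho}{1+\rho}(1-t)$ for $t\leq\rho^2$. The remaining claims are immediate.
\end{proof}

\subsection{Concentration functions and quantiles}
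Let $Q(U,s)=\sup_a\Pr(a\leq U\leq a+s)$. Ess\'een's inequality~\cite{Esseen}, \cite[Ch.~III]{Petrov} states that for independent $U_1,\ldots,U_n$, with independent copies $U_i'$, and for any $s>0$,
\begin{align}
Q\Big(\sum_iU_i,s\Big)\leq C\Big(\sum_i\E\min\{(U_i-U_i')^2/s^2,1\}\Big)^{-1/2}.\label{eq:esseen}
\end{align}
Let $q_U(t)=\min\{r:\Pr(U\leq r)\geq t\}$ be the $t$-quantile of $U$. The monotone coupling is optimal for quadratic cost~\cite[Theorem 2.18]{Villani}, so for jointly distributed $U,U'$ and any $z\in\mathbb{R}$,
\begin{align}
\int_0^1(q_U(t)-q_{U'}(t)-z)^2\,dt\leq\E(U-U'-z)^2.\label{eq:mono}
\end{align}

\section{A Single-Letter Upper Bound on Quantized Maximal Correlation}\label{sec:main}

\subsection{Main result}
\begin{theorem}[Tensorization of the gap]\label{thm:main}
Let $\rho=\rho_m(X;Y)$ and
\begin{align}
\Lambda\triangleq\begin{cases}\min\Big\{M^2N^2,\ \dfrac{\max\{M,N\}^2}{1-\rho}\Big\},&M,N<\infty,\\[6pt] M^2,&M<N=\infty.\end{cases}
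\end{align}
There is a universal constant $c>0$ such that for every $P_{XY}$ and every $n$,
\begin{align}
\rho_{M,N}(X;Y)\leq\rho_{M,N}(X^n;Y^n)\leq\rho-\frac{c}{\Lambda}\big(\rho-\rho_{M,N}(X;Y)\big).
\end{align}
\end{theorem}

In particular, quantized functions of many samples can approach the maximal correlation only if quantized functions of one sample already do. The theorem rests on the next two results, proved in Sections~\ref{sec:mart} and~\ref{sec:round}.

\begin{theorem}[Tensorization of the distance from one]\label{thm:one}
For every $P_{XY}$, every $n$ and all $2\leq M,N\leq\infty$,
\begin{align}
1-\rho_{M,N}(X^n;Y^n)\geq2^{-20}\big(1-\rho_{M,N}(X;Y)\big).
\end{align}
\end{theorem}

\begin{theorem}[Quantization of summands]\label{thm:round}
Let $(X_i,Y_i)$ be independent pairs over finite alphabets, and let $M,N<\infty$. Let $f(X^n)$ be $M$-level, let $g(Y^n)$ be $N$-level, and let $a_i(X_i)$, $b_i(Y_i)$ be arbitrary. Put $R=f-\sum_ia_i$ and $R'=g-\sum_ib_i$.
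\begin{itemize}
\item[(a)] There are $M$-level functions $u_i(X_i)$ with $\sum_i\E\,\Var(u_i-a_i\mid Y_i)\leq CM^2\,\E\,\Var(R\mid Y^n)$.
\item[(b)] There are $M$-level functions $u_i(X_i)$ and $N$-level functions $v_i(Y_i)$ with $\sum_i\cE(u_i-a_i,v_i-b_i)\leq CM^2N^2\,\cE(R,R')$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
The first inequality follows by ignoring all coordinates but one. For the second, let $\delta=\Gamma_{M,N}(X;Y)$, which we may assume is positive.

Suppose first that $\delta\geq2^{21}(1-\rho)$. Theorem~\ref{thm:one} gives $\Gamma_{M,N}(X^n;Y^n)+1-\rho\geq2^{-20}\delta$, so $\Gamma_{M,N}(X^n;Y^n)\geq2^{-21}\delta$ and we are done.

Otherwise $\delta<2^{21}(1-\rho)$. Since also $\delta\leq\rho$, we have $0<\rho<1$ and $\delta\leq2^{22}\rho(1-\rho)$. Fix an $M$-level $f(X^n)$ and an $N$-level $g(Y^n)$ with zero mean and unit variance, and let $\gamma=\cG(f,g)$. It suffices to show that
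\begin{align}
\gamma\geq\frac{c}{\Lambda}\min\{\delta,\rho(1-\rho)\}.\label{eq:goal}
\end{align}
Let $a_i=\E[f\mid X_i]$ and $b_i=\E[g\mid Y_i]$, and define $R,R'$ as in Theorem~\ref{thm:round}. Expand $f$ and $g$ in products of singular functions of $P_{XY}$. The remainders $R,R'$ consist of the products with at least two nonconstant factors, and these have singular values at most $\rho^2$. Hence $\Cov(R,R')\leq\rho^2\cV(R,R')$, and by bi-orthogonality
\begin{align}
\gamma=\sum_i\cG(a_i,b_i)+\cG(R,R'),\qquad1=\sum_i\cV(a_i,b_i)+\cV(R,R').
\end{align}
Lemma~\ref{lem:forms} now gives $\cE(R,R')\leq2\gamma/\rho$ and $\cV(R,R')\leq\gamma/(\rho(1-\rho))$.

We claim that there are $M$-level $u_i$ and $N$-level $v_i$ with
\begin{align}
\sum_i\cE(u_i-a_i,v_i-b_i)\leq C\Lambda\,\cE(R,R')\leq\frac{2C\Lambda\gamma}{\rho}.\label{eq:approx}
\end{align}
There are three cases.
\begin{itemize}
\item If $\Lambda=M^2N^2$, this is Theorem~\ref{thm:round}(b).
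\item If $\Lambda=\max\{M,N\}^2/(1-\rho)$, apply Theorem~\ref{thm:round}(a) to $f$ and to $g$ separately, with constant conditioning variables. This gives $\sum_i\cV(u_i-a_i,v_i-b_i)\leq C\max\{M,N\}^2\cV(R,R')$. Then use $(1-\rho)\cV\leq\cE\leq2\cV$.
\item If $N=\infty$, take $u_i$ from Theorem~\ref{thm:round}(a) and let $v_i=b_i+\E[u_i-a_i\mid Y_i]$. Then $2\cE(u_i-a_i,v_i-b_i)=\E\,\Var(u_i-a_i\mid Y_i)$, while $\E\,\Var(R\mid Y^n)\leq2\cE(R,R')$.
\end{itemize}

A positive semidefinite form satisfies $\mathcal{Q}(x+y)\leq2\mathcal{Q}(x)+2\mathcal{Q}(y)$. Together with~\eqref{eq:approx} and Lemma~\ref{lem:forms}, this yields
\begin{align}
\sum_i\cG(u_i,v_i)&\leq2\sum_i\cG(a_i,b_i)+4\rho\sum_i\cE(u_i-a_i,v_i-b_i)\leq C\Lambda\gamma,\label{eq:Gsum}\\
\sum_i\cV(u_i,v_i)&\geq\frac12\sum_i\cV(a_i,b_i)-\sum_i\cV(u_i-a_i,v_i-b_i)\geq\frac12-\frac{C\Lambda\gamma}{\rho(1-\rho)}.\label{eq:Vsum}
\end{align}
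If the last fraction exceeds $1/4$, then~\eqref{eq:goal} holds. If not, then $\sum_i\cV(u_i,v_i)\geq1/4$. Since $\cG(u_i,v_i)\geq\delta\,\cV(u_i,v_i)$ by~\eqref{eq:var}, inequality~\eqref{eq:Gsum} gives $\delta/4\leq C\Lambda\gamma$, and~\eqref{eq:goal} holds again.\hfill$\square$

\begin{remark}
No step uses that the pairs have the same law. Theorems~\ref{thm:main} and~\ref{thm:one} hold for independent pairs, with $\rho_m(X;Y)$ and $\rho_{M,N}(X;Y)$ replaced by their maxima over the coordinates.
\end{remark}

\section{A Gaussian and a Discrete Example}\label{sec:ex}
\begin{example}
For Gaussian pairs with correlation $\rho>0$, the bound~\eqref{eq:dbos} certifies a binary gap of $(1-\frac2\pi)\rho(1-\rho)$. The exact gap is $\rho-\frac2\pi\arcsin\rho$, by Borell's theorem (see~\cite[Section IV]{DBOS}), and is of order $\sqrt{1-\rho}$ as $\rho\to1$. Theorem~\ref{thm:main} recovers this order from the case $n=1$ alone.
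\end{example}

\begin{example}
Let $X$ be uniform on $\mathbb{Z}_L$ for an even $L\geq4$. Let $Y=X$ with probability $1/2$, and $Y=X\pm1$ with probability $1/4$ each. Here $\sigma_2=\sigma_3=\cos^2(\pi/L)$, so~\eqref{eq:dbos} gives only $1-\rho_b(X^n;Y^n)\geq\sin^2(\pi/L)$. The kernel is positive semidefinite, so for $n=1$ it is optimal to take $f=g$. Cutting the cycle into two equal arcs is then optimal, and $1-\rho_b(X;Y)=2/L$. Theorem~\ref{thm:one} shows that $1-\rho_b(X^n;Y^n)$ is of order $1/L$, uniformly in $n$.
\end{example}

\section{Bounds at High Correlation -- A Martingale Approach}\label{sec:mart}
In this section we prove Theorem~\ref{thm:one}. The case $M=N=\infty$ is the tensorization of $\rho_m$, so by symmetry assume that $M\leq N$ and $M<\infty$. Put
\begin{align}
\ell=M-1,\qquad\kappa=1-\rho_{M,M}(X;Y)\geq1-\rho_{M,N}(X;Y),
\end{align}
and assume $\kappa>0$. We convert the cardinality constraint into an inequality for all bounded functions, tensorize that inequality, and convert back. Both conversions use dyadic truncation, a standard device for Sobolev inequalities~\cite{BCLS}.

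A \textit{layer} is an interval $I=\pm[\lambda,2\lambda]$ with $\lambda\in2^{\mathbb{Z}}$, so that $|I|=\lambda$. We write $[y,z]$ for the segment between $y$ and $z$, in either order. The \textit{mixture} of a pair $(u,v)$ is the random variable $\zeta$ that equals $u$ or $v$ according to an independent fair coin. Thus
\begin{align}
\Var\,\zeta=\cV(u,v)+\tfrac14(\E u-\E v)^2.\label{eq:mix}
\end{align}
If $0$ is a median of $\zeta$ and $\psi$ vanishes on $(-\infty,0]$ or on $[0,\infty)$, then Cauchy--Schwarz gives
\begin{align}
\Var\,\psi(\zeta)\geq\tfrac12\E\psi(\zeta)^2.\label{eq:half}
\end{align}

\begin{lemma}[Single letter]\label{lem:single}
Let $u(X),v(Y)$ have zero mean and values in $[-1,1]$, and let $d=u(X)-v(Y)$. For every $w>0$,
\begin{align}
\frac\kappa8\cV(u,v)\leq\E d^2+\Big(\frac{4}{\kappa\ell^2}+\frac{2}{\ell w}\Big)\E\min\{d^2,w|d|\}.
\end{align}
\end{lemma}
\begin{proof}
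By~\eqref{eq:var} and~\eqref{eq:mix}, any two $M$-level functions with mixture $\zeta'$ have mean squared difference at least $2\kappa\Var\,\zeta'$. Now let $u',v'$ be arbitrary functions with values in $[0,\lambda]$, with difference $d'$ and mixture $\zeta'$. Apply to both the dithered quantizer $z\mapsto\frac\lambda\ell\lfloor\frac{\ell z}{\lambda}+U\rfloor$, with a common $U$ uniform on $[0,1)$. It has $M$ levels and is unbiased, so by convexity it does not decrease the variance of the mixture on average. The quantized difference is one of the two multiples of $\lambda/\ell$ nearest to $d'$ and has mean $d'$. Its second moment is therefore at most $d'^2+\frac\lambda\ell|d'|$. Hence
\begin{align}
2\kappa\Var\,\zeta'\leq\E\Big[d'^2+\frac\lambda\ell|d'|\Big].\label{eq:dither}
\end{align}

Subtract from $u$ and $v$ a median of their mixture $\zeta$. This changes neither $d$ nor $\cV(u,v)$. Afterwards $0$ is a median of $\zeta$, we have $\E\zeta^2\geq\cV(u,v)$, and $\mu\triangleq\max\{|u|,|v|\}\leq2$. For a layer $I$, let $\psi_I(z)=|I\cap[0,z]|$ and $d_I=\psi_I(u)-\psi_I(v)$. Then $\sum_I|d_I|=|d|$, and $d_I\neq0$ implies $|I|\leq\mu$. If $|z|=\lambda+t$ with $\lambda\in2^{\mathbb{Z}}$ and $0\leq t<\lambda$, then $\sum_I\psi_I(z)^2=\lambda^2/3+t^2\geq z^2/4$. Apply~\eqref{eq:dither} to $(\psi_I(u),\psi_I(v))$, use~\eqref{eq:half}, and sum over $I$ to get
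\begin{align}
\frac\kappa4\E\zeta^2\leq\E d^2+\frac1\ell\E[\mu|d|].
\end{align}
When $|d|\leq w$, use $\mu|d|\leq\frac{\kappa\ell}{16}\mu^2+\frac{4}{\kappa\ell}d^2$. When $|d|>w$, use $\mu|d|\leq2|d|$. Since $\E\mu^2\leq2\E\zeta^2$, the term in $\mu^2$ contributes at most $\frac\kappa8\E\zeta^2$, and the lemma follows.
\end{proof}

The next proof adapts the stopping argument behind weak-type bounds for the martingale square function~\cite{Burk}.

\begin{lemma}[Product space]\label{lem:prod}
Let $f(X^n),g(Y^n)$ have values in $[0,1]$, and let $Z=f-g$. Then
\begin{align}
\E\Big[Z^2+\frac{|Z|}{\ell}\Big]\geq\frac{\kappa}{129}\cV(f,g).
\end{align}
\end{lemma}
\begin{proof}
Let $V=\cV(f,g)>0$ and fix $w>\E|Z|/(2V)$. The sequences $F_i=\E[f\mid X^i]$, $G_i=\E[g\mid Y^i]$ and $Z_i=F_i-G_i$ are martingales for the filtration generated by $(X^i,Y^i)$. Let $d_i=Z_i-Z_{i-1}$. Let $\tau$ be the first $i\geq0$ with $|Z_i|>w$, and $\tau=n$ if there is none.

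Doob's inequality gives $\Pr(\tau<n)\leq\E|Z|/w\leq2V$. A random variable in $[0,1]$ has variance at most $1/4$, so $\E(f-F_\tau)^2\leq V/2$, and likewise for $g$. Therefore
\begin{align}
\frac12\sum_{i=1}^n\E\Big[\one(i\leq\tau)\big((F_i-F_{i-1})^2+(G_i-G_{i-1})^2\big)\Big]\geq\frac V2.\label{eq:stop}
\end{align}

Let $H(z)=z^2$ for $|z|\leq2w$ and $H(z)=4w|z|-4w^2$ otherwise. This function is convex and differentiable, and $0\leq H(z)\leq4w|z|$. If $|z|\leq w$, then $H''=2$ on $(z-w,z+w)$, so
\begin{align}
H(z+d)-H(z)-H'(z)d\geq\min\{d^2,w|d|\}.
\end{align}
For all other $z$ the left-hand side is nonnegative. Take $(z,d)=(Z_{i-1},d_i)$ and sum the expectations. The linear terms vanish, and we obtain
\begin{align}
\sum_{i=1}^n\E\big[\one(i\leq\tau)\min\{d_i^2,w|d_i|\}\big]\leq\E H(Z)\leq4w\,\E|Z|.\label{eq:huber}
\end{align}

Conditionally on $(X^{i-1},Y^{i-1})$, Lemma~\ref{lem:single} applies to $u=F_i-F_{i-1}$ and $v=G_i-G_{i-1}$. Multiply it by $\one(i\leq\tau)$, which is determined by the conditioning, and sum over $i$. By~\eqref{eq:stop}, \eqref{eq:huber} and $\sum_i\E d_i^2\leq\E Z^2$,
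\begin{align}
\frac{\kappa V}{16}\leq\E Z^2+\frac{16w\,\E|Z|}{\kappa\ell^2}+\frac{8\,\E|Z|}{\ell}.
\end{align}
Let $w$ decrease to $\E|Z|/(2V)$, and put $x=\E[Z^2+|Z|/\ell]/(\kappa V)$. We get $1/16\leq8x+8x^2$, which forces $x\geq1/129$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $f(X^n)$ be $M$-level and $g(Y^n)$ be arbitrary, both with zero mean and unit variance, and let $r=\E[fg]$. Let $g'$ be the value in the range of $f$ that is nearest to $g$. Then $|f-g'|\leq2|f-g|$, so $\E(f-g')^2\leq8(1-r)$. Subtract from $f$ and $g'$ a median of their mixture $\zeta$. Both functions now take values in a set $\cC$ with $|\cC|\leq M$ and $\min\cC\leq0\leq\max\cC$, and $\E\zeta^2\geq\frac12\Var f=\frac12$.

For a layer $I$, consider its intersections with the at most $\ell$ gaps between consecutive points of $\cC$. Let $A_I$ be the union of those intersections whose length is at least $|I|/(2\ell)$. Put $\psi_I(z)=|A_I\cap[0,z]|$ and $d_I=\psi_I(f)-\psi_I(g')$. Either $d_I=0$ or $|d_I|\geq|I|/(2\ell)$, so $|I||d_I|/\ell\leq2d_I^2$. Lemma~\ref{lem:prod}, applied to $\psi_I(f)/|I|$ and $\psi_I(g')/|I|$, gives
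\begin{align}
\kappa\,\cV(\psi_I(f),\psi_I(g'))\leq387\,\E d_I^2.
\end{align}
By~\eqref{eq:mix} and~\eqref{eq:half}, it follows that $\frac\kappa2\E\psi_I(\zeta)^2\leq388\,\E d_I^2$.

For every nonzero $z\in\cC$, the segment $[0,z]$ contains a layer $I$ with $|I|\geq|z|/4$. The discarded parts of this layer have total length at most $|I|/2$, so $\psi_I(z)\geq|z|/8$. Thus $\sum_I\psi_I(\zeta)^2\geq\zeta^2/64$, whereas $\sum_Id_I^2\leq(f-g')^2$. Summing over $I$ gives $\kappa/256\leq388\cdot8(1-r)$, and hence $1-r\geq2^{-20}\kappa$.
\end{proof}

\section{Quantization of Summands -- An Anti-Concentration Approach}\label{sec:round}
In this section we prove Theorem~\ref{thm:round}. Fixing all coordinates of $f$ except the $i$th gives an $M$-level approximation of $a_i$, but the resulting errors may add up to a multiple of $n$. We use instead a conditional \textit{quantile} of $f$ given $X_i$. It is still $M$-level, and it is constant outside a set of small probability.

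The $M$-level functions on a finite alphabet form a finite union of subspaces, so optimal $u_i,v_i$ exist. It thus suffices to prove each part with the error term on the right replaced by an arbitrary positive upper bound on it.

\subsection{Stability of conditional quantiles}
\begin{lemma}\label{lem:bessel}
Let $W_1,\ldots,W_n$ be independent and finite-valued, let $F=F(W^n)$ be real, and let $\Delta_i(w)=\max_r|\Pr(F\leq r\mid W_i=w)-\Pr(F\leq r)|$. Then $\sum_i\E\Delta_i(W_i)^2\leq16$.
\end{lemma}
The proof is a symmetrization argument and is given in the appendix.

\begin{lemma}\label{lem:quant}
In the setting of Lemma~\ref{lem:bessel}, suppose that $F$ lies in a set of at most $k$ values with probability at least $7/8$, and let $\eta=1/(32k)$. There are a set $\cT\subseteq(0,1)$ of measure at least $3/4$ and sets $J_i$ with $\sum_i\Pr(W_i\in J_i)\leq2^{14}k^2$ such that the following holds. If $\Omega_i$ is an event determined by $W_{-i}$ and $\Pr(\Omega_i)\geq1-\eta$, then for all $w\notin J_i$ and $t\in\cT$, the $t$-quantile of $F(w,W_{-i})$ given $\Omega_i$ equals $q_F(t)$.
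\end{lemma}
\begin{proof}
Let $J_i=\{w:\Delta_i(w)>\eta\}$, and apply Lemma~\ref{lem:bessel} with Markov's inequality. Let $\cT$ be the union, over the given values $r$, of the intervals $(\Pr(F<r)+2\eta,\ \Pr(F\leq r)-2\eta)$. Its measure is at least $7/8-4\eta k=3/4$. For $w\notin J_i$, the distribution function of $F(w,W_{-i})$ given $\Omega_i$ is uniformly within $2\eta$ of that of $F$. The two therefore have the same $t$-quantile for $t\in\cT$.
\end{proof}

We choose the events $\Omega_i$ as follows. Given independent events $B_i$ with $\sum_i\Pr(B_i)\leq T$, let $\Omega_i=\{\sum_{j\neq i}\one_{B_j}\leq2T\}$. Then
\begin{align}
\Pr(\Omega_i)\geq1-\frac1T,\qquad\sum_i\one_{B_i\cap\Omega_i}\leq2T+1.\label{eq:count}
\end{align}
The first bound is Chebyshev's inequality, and the second holds pointwise.

\subsection{One-sided quantization}
\begin{proof}[Proof of Theorem~\ref{thm:round}(a)]
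Let $\Theta=R-\E[R\mid Y^n]$, and let $s>0$ satisfy $\E\Theta^2\leq s^2$. Let $X_i'$ be a conditionally independent copy of $X_i$ given $Y_i$, chosen so that the triples $W_i=(X_i,X_i',Y_i)$ are independent. Put
\begin{align}
\xi_i=a_i(X_i)-a_i(X_i'),\qquad\theta_i(Y_i)=\E[\min\{\xi_i^2/s^2,1\}\mid Y_i].
\end{align}

With probability at least $1/2$ we have $\E[\Theta^2\mid Y^n]\leq2s^2$. For such $Y^n$, the sum $\sum_ia_i=f-\E[R\mid Y^n]-\Theta$ is within $2s$ of one of $M$ points with conditional probability at least $1/2$. Its conditional concentration function at $s$ is then at least $1/(8M)$, and~\eqref{eq:esseen} gives $\sum_i\theta_i(Y_i)\leq CM^2$. This sum has independent terms in $[0,1]$, so its variance is at most its mean. Chebyshev's inequality therefore implies
\begin{align}
\sum_i\E\min\{\xi_i^2,s^2\}\leq CM^2s^2.\label{eq:small}
\end{align}

Apply Lemma~\ref{lem:quant} to $F=f(X^n)$ with $k=M$. Let $\tilde W_i=(X_i',X_i,Y_i)$ and
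\begin{align}
B_i=\{|\xi_i|>s\}\cup\{W_i\in J_i\}\cup\{\tilde W_i\in J_i\}.
\end{align}
Then $\sum_i\Pr(B_i)\leq T$ for some $T$ with $32M\leq T\leq CM^2$. Take $\Omega_i$ as in~\eqref{eq:count}, and let $u_i^t(x)$ be the $t$-quantile of $f(x,X_{-i})$ given $\Omega_i$. This is an $M$-level function. Its error $e_i^t=u_i^t(X_i)-u_i^t(X_i')-\xi_i$ satisfies
\begin{align}
\E(e_i^t)^2=2\,\E\,\Var(u_i^t-a_i\mid Y_i).
\end{align}

Outside $B_i$, and for $t\in\cT$, we have $e_i^t=-\xi_i$ and $|\xi_i|\leq s$. By~\eqref{eq:small}, these terms contribute at most $CM^2s^2$ to $\sum_i\E(e_i^t)^2$.

On $B_i$ we use~\eqref{eq:mono}. Let $\Theta^{(i)}$ be $\Theta$ with $W_i$ replaced by $\tilde W_i$. Since $f(X_i,X_{-i})-f(X_i',X_{-i})-\xi_i=\Theta-\Theta^{(i)}$, we have
\begin{align}
\int_0^1(e_i^t)^2dt\leq\E\big[(\Theta-\Theta^{(i)})^2\mid W_i,\Omega_i\big].
\end{align}
Replacing $W_i$ by $\tilde W_i$ preserves the joint law and the events $B_i$ and $\Omega_i$. Using $\Pr(\Omega_i)\geq1/2$ and~\eqref{eq:count}, we get
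\begin{align}
\sum_i\E\Big[\one_{B_i}\int_0^1(e_i^t)^2dt\Big]\leq8\sum_i\E[\Theta^2\one_{B_i\cap\Omega_i}]\leq8(2T+1)s^2.
\end{align}
Averaging over $\cT$, we find a $t$ with $\sum_i\E(e_i^t)^2\leq CM^2s^2$.
\end{proof}

\begin{corollary}\label{cor:sum}
Independent square-integrable random variables satisfy $D_M(\sum_iU_i)\geq cM^{-2}\sum_iD_M(U_i)$. In particular, the distortion in~\eqref{eq:dbos} satisfies $cM^{-2}D_M(U)\leq D_M^n(U)\leq D_M(U)$.
\end{corollary}
\begin{proof}
For finite-valued variables, apply part (a) with $X_i=a_i=U_i$, constant $Y_i$, and $f$ an optimal quantizer of the sum. The general case follows because $\sqrt{D_M}$ is $1$-Lipschitz on $L^2$. For the second claim, use $D_M(aU)=a^2D_M(U)$.
\end{proof}

\subsection{Two-sided quantization}
Here the quantiles of $f$ and of $g$ must be coupled, and the other summands interfere with the coupling. We therefore split the coordinates into blocks on which the sum is concentrated. The more blocks there are, the fewer values $f$ and $g$ typically take inside a block, and these two effects balance.

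\begin{proof}[Proof of Theorem~\ref{thm:round}(b)]
Let $W_i=(X_i,Y_i)$, $\xi_i=a_i(X_i)-b_i(Y_i)$ and $\Theta=f-g-\sum_i\xi_i$, and let $s>0$ satisfy $\Var\,\Theta\leq s^2$. Let $e_i$ be the minimum of $\Var(u(X_i)-v(Y_i)-\xi_i)$ over $M$-level $u$ and $N$-level $v$. We must show that $\sum_ie_i\leq CM^2N^2s^2$.

\textit{Step 1: Blocks.} Shift each $a_i$ by a constant so that $\theta_i\triangleq\E\min\{\xi_i^2/s^2,1\}$ is minimal. Then $\theta_i$ is at most the corresponding symmetrized term in~\eqref{eq:esseen}. Shift $f$ so that $\E\Theta=0$. With probability at least $3/4$, the sum $\sum_i\xi_i$ is within $2s$ of one of the at most $MN$ values of $f-g$. By~\eqref{eq:esseen},
\begin{align}
S\triangleq\sum_i\theta_i\leq CM^2N^2.
\end{align}
Fixing $W_{-i}$ in $f$ and $g$ shows that $e_i\leq\E\,\Var(\Theta\mid W_{-i})\leq s^2$. So the indices with $\theta_i>1/8$ contribute at most $8Ss^2$. Partition the other indices greedily into at most $8S+1$ blocks $I$, each with $\sum_{i\in I}\theta_i\leq1/4$. It remains to show that for each block,
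\begin{align}
\sum_{i\in I}e_i\leq C\,\frac{M^2N^2}{1+S}\,s^2.\label{eq:block}
\end{align}

\textit{Step 2: Few values inside a block.} Let $\PP'$ be the law of $W_I$ conditioned on $|\xi_j|\leq s$ for all $j\in I$, and write $\E'$ and $\Var'$ for its expectation and variance. The conditioning event has probability at least $3/4$. Thus $\PP'$ is a product measure of density at most $4/3$, and $\sum_{j\in I}\Var'\xi_j\leq s^2/3$. Define
\begin{align}
z=\sum_{j\notin I}\xi_j+\E'\sum_{j\in I}\xi_j,
\end{align}
which is a function of $W_{I^c}$. Let $k$ be the number of pairs $(\alpha,\beta)$, with $\alpha$ in the range of $f$ and $\beta$ in the range of $g$, such that $|\alpha-\beta-z|\leq9s$. Since $\sum_{j\notin I}\theta_j\geq S-1/4$, inequality~\eqref{eq:esseen} and the trivial bound $Q\leq1$ give
\begin{align}
\E k\leq MN\,Q(z,18s)\leq\frac{CMN}{\sqrt{1+S}}.
\end{align}
By Markov's inequality, we can fix a value of $W_{I^c}$ for which $k\leq3CMN/\sqrt{1+S}$ and $\E[\Theta^2\mid W_{I^c}]\leq3s^2$. From now on only $W_I$ is random. Since $f-g-z=\Theta+\sum_{j\in I}(\xi_j-\E'\xi_j)$,
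\begin{align}
\E'(f-g-z)^2\leq8s^2+\tfrac23s^2\leq9s^2.\label{eq:nine}
\end{align}
Hence $\PP'(|f-g-z|\leq9s)\geq8/9$. In particular $k\geq1$, and each of $f$ and $g$ lies in a set of at most $k$ values with $\PP'$-probability at least $7/8$.

\textit{Step 3: Quantiles.} Apply Lemma~\ref{lem:quant} under $\PP'$ to $f$ and to $g$, obtaining $(\cT,J_i)$ and $(\cT',J_i')$. The set $\cT\cap\cT'$ has measure at least $1/2$. For $i\in I$, let
\begin{align}
B_i=\{|\xi_i|>s\}\cup\{W_i\in J_i\cup J_i'\},
\end{align}
where $J_i,J_i'$ are subsets of the support of $W_i$ under $\PP'$. With $T=2^{16}k^2$, the probabilities of the events $B_i$ sum to at most $T$, both under $\PP'$ and under the original law. Take $\Omega_i$ as in~\eqref{eq:count}, with indices in $I$, so that $\PP'(\Omega_i)\geq1-1/(32k)$.

For all $x$ and $y$, let $u_i^t(x)$ and $v_i^t(y)$ be the $t$-quantiles of $f(x,X_{-i})$ and $g(y,Y_{-i})$ under $\PP'(\cdot\mid\Omega_i)$. These functions are $M$-level and $N$-level. Let $z^t=q_f(t)-q_g(t)$, with quantiles taken under $\PP'$, and set
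\begin{align}
e_i^t=u_i^t(X_i)-v_i^t(Y_i)-\xi_i-z^t.
\end{align}
Then $e_i\leq\E(e_i^t)^2$ for every $t$, where $\E$ refers to the original law of $W_I$.

Outside $B_i$, and for $t\in\cT\cap\cT'$, we have $e_i^t=-\xi_i$ and $|\xi_i|\leq s$. These terms contribute at most $s^2/4$ in total.

Now fix a value of $W_i$ in $B_i$, and let $\E'$ integrate over $W_{I\setminus\{i\}}$. We have
\begin{align}
f-g-\xi_i-z=\Theta+\Big(\sum_{j\in I\setminus\{i\}}(\xi_j-\E'\xi_j)-\E'\xi_i\Big),
\end{align}
where $\E'\xi_i$ still denotes the mean of $\xi_i$ under $\PP'$. The term in parentheses has second moment at most $\frac43s^2$ under $\PP'$, and hence at most $2s^2$ given $\Omega_i$. Moreover, $\int_0^1(z^t-z)^2dt\leq9s^2$ by~\eqref{eq:mono} and~\eqref{eq:nine}. The law $\PP'(\cdot\mid\Omega_i)$ on $W_{I\setminus\{i\}}$ has density at most $2\cdot\one_{\Omega_i}$. So another application of~\eqref{eq:mono} gives
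\begin{align}
\int_0^1(e_i^t)^2dt\leq2\,\E'[(f-g-\xi_i-z)^2\mid\Omega_i]+18s^2\leq8\,\E[\Theta^2\one_{\Omega_i}\mid W_i]+26s^2.
\end{align}
By the pointwise bound in~\eqref{eq:count},
\begin{align}
\sum_{i\in I}\E\Big[\one_{B_i}\int_0^1(e_i^t)^2dt\Big]\leq24(2T+1)s^2+26Ts^2\leq Ck^2s^2.
\end{align}
Averaging over $t\in\cT\cap\cT'$ and recalling the bound on $k$ proves~\eqref{eq:block}.
\end{proof}

\section{Tightness Examples}\label{sec:tight}
We now show that the powers of $M$ and $N$ in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:tight}
Let $3\leq M<\infty$ and $3\leq N\leq\infty$. In each of the following cases there are a finite-alphabet source and an $n$ such that $\Gamma_{M,N}(X;Y)>0$ and $\Gamma_{M,N}(X^n;Y^n)\leq C\epsilon\,\Gamma_{M,N}(X;Y)$:
\begin{itemize}
\item[(a)] $N<\infty$ and $\epsilon=(MN)^{-2}$;
\item[(b)] $N<\infty$ and $\epsilon=\max\{M,N\}^{-2}$, with $\rho_m(X;Y)$ equal to any prescribed value in $(0,1)$;
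\item[(c)] $N=\infty$ and $\epsilon=M^{-2}$.
\end{itemize}
\end{theorem}

We use Pierce's lemma~\cite[Lemma 1]{LP}: for $0<r<r'$, every real random variable $U$ and every $K\geq1$, there is a $K$-level $q$ with $\|U-q(U)\|_r\leq C_{r,r'}\|U\|_{r'}/K$.

\begin{proof}
\textit{The source.} Let $L=MN$ if $N<\infty$, and $L=M$ otherwise. Let $B_0$ take each of the values $\pm3^j$, $1\leq j\leq L$, with probability $9^{-j}/2$, and let $B_0=0$ otherwise. The $2L$ intervals $\pm(3^j/2,3^{j+1}/2)$ are disjoint. Any $L$ points miss at least $L$ of them, and each missed interval contributes at least $1/8$ to the MSE. Thus $B=B_0/\sqrt L$ has zero mean, unit variance and $D_L(B)\geq1/8$.

Let $A\sim\mathrm{Ber}(p)$ be independent of $B$, and let $b=(A-p)/\sqrt{p(1-p)}$. Put $X=(A,B)$ and $Y=(A',B')$. Under the \textit{base law}, $A'=A$ with probability $\rho$ and $B'=B$ with probability $\rho^2$, independently, and otherwise each is resampled. Regarding $b$ and $B$ as functions on the alphabet, the density of this law with respect to $P_X\times P_Y$ has the singular expansion
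\begin{align}
1+\rho\,b(x)b(y)+\rho^2B(x)B(y)+\cdots,\label{eq:dens}
\end{align}
where the omitted singular values are at most $\rho^2$. This density is at least $(1-\rho)(1-\rho^2)$.

Let $\vartheta=p^{3/4}$. In the two displayed products in~\eqref{eq:dens}, replace $b(x)$ and $B(x)$ by their rotations
\begin{align}
\varphi(x)=b(x)\cos\vartheta+B(x)\sin\vartheta,\qquad\chi(x)=B(x)\cos\vartheta-b(x)\sin\vartheta.
\end{align}
From here on, asymptotics refer to $p\to0$ with all else fixed. The density changes uniformly by $O(\vartheta p^{-1/2}+\vartheta^2p^{-1})=o(1)$. For small $p$ we thus obtain a joint law with the same marginals and the same singular values. It has $\rho_m=\rho$, attained by $(\varphi(X),b(Y))$.

\textit{One sample.} Let $u$ be $M$-level and $v$ be $N$-level, with $\cV(u,v)=1$. Write $(u,v)=\lambda(\varphi,b)+(u',v')$, where $\Cov(u',\varphi)+\Cov(v',b)=0$. Then $\cV(u',v')=1-\lambda^2$ and $\Cov(u',v')\leq\rho^2\cV(u',v')$. Also $\cG(u,v)=\cG(u',v')$, because $(\varphi,b)$ lies in the kernel of $\cG$.

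If $\lambda^2\leq1/2$, Lemma~\ref{lem:forms} gives $\cG(u,v)\geq\rho(1-\rho)/2$, which exceeds $\vartheta^2$ for small $p$. Suppose that $\lambda^2>1/2$. For small $p$, the event $A=A'=0$ has probability at least $1/2$ given each value of $B$. On this event, both $\varphi(X)-b(Y)$ and $\varphi(X)$ equal $B\sin\vartheta$ up to additive constants. If $N<\infty$, then $u-v$ takes at most $L$ values, so $\Var(u'-v')\geq\lambda^2\sin^2\vartheta/16$. If $N=\infty$, the same bound holds for $\Var\,u'$. By Lemma~\ref{lem:forms},
\begin{align}
\Gamma_{M,N}(X;Y)\geq\begin{cases}c\rho\vartheta^2,&N<\infty,\\ c\rho(1-\rho)\vartheta^2,&N=\infty.\end{cases}\label{eq:onesample}
\end{align}

\textit{Many samples.} Fix $n\geq\E B^4$. Let $S=n^{-1/2}\sum_iB_i$ and $\Sigma=\sum_iA_i$, and define $S',\Sigma'$ from $Y^n$ in the same way. Then $\E S^4\leq4$. For an $(M-2)$-level $q_1$ and an $(N-2)$-level $q_2$, let
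\begin{align}
f=\frac{\min\{\Sigma,2\}}{\sqrt{np(1-p)}}+\vartheta\,q_1(S)\one(\Sigma=0),\qquad g=\frac{\min\{\Sigma',2\}}{\sqrt{np(1-p)}}+\vartheta\,q_2(S')\one(\Sigma'=0).
\end{align}
These functions are $M$-level and $N$-level. Since $\Pr(\Sigma\geq3)=O(p^3)$, truncating the counts at $2$ changes them by $O(p)=o(\vartheta)$ in $L^2$. Up to additive constants and $L^2$ errors of $o(\vartheta)$, we therefore have
\begin{align}
f=n^{-1/2}\sum_i\varphi(X_i)+\vartheta(q_1(S)-S),\qquad g=n^{-1/2}\sum_ib(Y_i)+\vartheta q_2(S').
\end{align}
The pair of sums lies in the kernel of $\cG$, and $\cV(f,g)\to1$. By~\eqref{eq:var} and the inequality $\cG\leq2\rho\,\cE$,
\begin{align}
\Gamma_{M,N}(X^n;Y^n)\leq\rho\vartheta^2\Big(\E\big(q_1(S)-S-q_2(S')\big)^2+o(1)\Big),\label{eq:many}
\end{align}
where the expectation may be taken under the base law.

By Pierce's lemma, choose $q_1$ with $\|q_1(S)-S\|_3\leq C/M$. Taking $q_2=0$ and comparing~\eqref{eq:many} with~\eqref{eq:onesample} proves (b), where by symmetry we may assume $M\geq N$. With $\rho=1/2$ it also proves (c).

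For (a), apply Pierce's lemma to the residual $q_1(S)-S$, and choose $q_2$ with $\|q_1(S)-S-q_2(S)\|_2\leq C/(MN)$. Neither $n$ nor $q_1,q_2$ depend on $\rho$, and under the base law $\Pr(S\neq S')\leq n(1-\rho^2)$. So for $\rho$ close enough to $1$, the expectation in~\eqref{eq:many} is at most $C/(MN)^2$. Taking $p$ small completes the proof.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{The probability of disagreement}
Up to a constant, the maximal correlation in~\eqref{eq:wit} can be replaced by the binary maximal correlation of a single pair.

\begin{corollary}\label{cor:dis}
For every $n$ and all $\{0,1\}$-valued $f,g$ with means $p$ and $q$,
\begin{align}
\Pr(f(X^n)\neq g(Y^n))\geq\frac{p(1-p)+q(1-q)}{516}\,\big(1-\rho_b(X;Y)\big).
\end{align}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:prod} with $M=2$, noting that $Z^2+|Z|=2\cdot\one(f\neq g)$.
\end{proof}

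\subsection{The isoperimetric constant of tensor powers}
Let $W$ be a reversible Markov kernel on a finite set, with invariant law $\mu$, and let $(X,Y)\sim\mu\times W$. With the normalization of~\cite{DBOS}, its Cheeger constant is
\begin{align}
h(W)=\min_f\frac{\Pr(f(X)\neq f(Y))}{\min\{p,1-p\}},\qquad p=\E f(X),
\end{align}
where $f$ ranges over nonconstant $\{0,1\}$-valued functions. In the tensor power $W^{\otimes n}$ all coordinates move at once. The spectral gap bounds $h(W^{\otimes n})$ from below independently of $n$, but through Cheeger's inequality this gives only $ch(W)^2$. We can remove the square.

\begin{corollary}
If the eigenvalues of $W$ are nonnegative, for instance if $W$ is lazy, then for every $n$,
\begin{align}
\frac{h(W)}{1032}\leq h(W^{\otimes n})\leq h(W).
\end{align}
\end{corollary}
\begin{proof}
The upper bound follows by using functions of one coordinate. Since $W$ is positive semidefinite, Cauchy--Schwarz shows that $\rho_b(X;Y)$ is attained with $f=g$. Hence
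\begin{align}
1-\rho_b(X;Y)=\min_f\frac{\Pr(f(X)\neq f(Y))}{2p(1-p)}\geq\frac{h(W)}{2}.
\end{align}
Now apply Corollary~\ref{cor:dis} with $f=g$, and use $2p(1-p)\geq\min\{p,1-p\}$.
\end{proof}

\appendices
\section{Proof of Lemma~\ref{lem:bessel}}
Let $r_i(w)$ attain the maximum in the definition of $\Delta_i(w)$, and let $\alpha_i(w)$ be the corresponding signed difference. Define
\begin{align}
h_i(w,z)=\alpha_i(w)\one(z\leq r_i(w)),\qquad\bar h_i(z)=\E h_i(W_i,z).
\end{align}
Then $\E[h_i(W_i,F)-\bar h_i(F)]=\E\alpha_i(W_i)^2$. Let $\sigma^2=\sum_i\E\alpha_i(W_i)^2$, and let $\varepsilon_i$ be independent uniform signs. By symmetrization,
\begin{align}
\sigma^2\leq\E\sup_z\Big|\sum_i\big(h_i(W_i,z)-\bar h_i(z)\big)\Big|\leq2\,\E\sup_z\Big|\sum_i\varepsilon_ih_i(W_i,z)\Big|.
\end{align}
Condition on $W^n$ and order the indices by decreasing $r_i(W_i)$. For every $z$, the last sum is a partial sum of the sequence $\varepsilon_i\alpha_i(W_i)$. By Doob's $L^2$ inequality, the conditional expectation of the supremum is at most $2(\sum_i\alpha_i(W_i)^2)^{1/2}$. Jensen's inequality now gives $\sigma^2\leq4\sigma$, so $\sigma^2\leq16$.\hfill$\square$

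\end{document}
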